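\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[boxed]{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}_+}
\newcommand{\nxt}{\operatorname{next}}

\title{Optimal cutoff stable matchings under distributional constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz, Baychkov and Bir\'o showed that under any hereditary distributional constraint one can compute a cutoff stable matching, a fair matching in which no single project can lower its cutoff. We study how far this guarantee can be strengthened. A fair matching is $k$-cutoff stable if no $k$ or fewer applicants can be made better off together while keeping fairness and feasibility, so cutoff stability is the case $k=1$. We compute such a matching with $O(m|P|^k)$ feasibility checks for every fixed $k$, where $P$ is the set of projects and $m$ the number of acceptable pairs, and we prove that $\Omega(|P|^k)$ checks are necessary for $k\ge2$. Under polymatroid constraints, which include summer internships with integer budgets, $O(m+|P|^2)$ checks achieve all $k$ at once. This becomes NP-hard with half-integer budgets, and testing the property is coNP-complete once copies of any one non-polymatroid constraint are added to regional caps. Finally, we show that the approximation threshold for maximum size cutoff stable matching under polymatroid constraints is exactly $2$. The hardness holds with a single regional cap and improves the earlier bound of $21/19$.
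\end{abstract}

\section{Introduction}

Many centralized matching schemes limit the numbers of applicants at several institutions jointly. Hospitals share regional caps, and research projects draw on the budgets of common supervisors. Such constraints can rule out every stable matching \citep{KK15,KK17}, so a designer who insists on fairness has to accept some waste.

\citet{ABB} proposed cutoff stability as a way of limiting this waste. Their main theorem states that a cutoff stable matching exists under every hereditary constraint (the HER model) and can be found with $O(|A||P|^2)$ feasibility checks, where $A$ and $P$ are the sets of applicants and projects. It applies in particular to their summer internship problem (SIP) and to disjoint regional caps (REG).

Cutoff stability considers one project at a time. As a result, every applicant may prefer some other fair and feasible matching to a cutoff stable one. We ask when such joint improvements can be exhausted efficiently, and how many applicants an efficient algorithm can be guaranteed to match.

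\subsection{Contributions}

We call a fair feasible matching \emph{$k$-cutoff stable} if it has no fair feasible Pareto improvement that moves at most $k$ applicants, and \emph{cutoff optimal} if this holds for all $k$. Let $m\le|A||P|$ be the number of acceptable pairs.

First, we strengthen the main theorem of \citet{ABB}, which is the case $k=1$, in the full HER model. For each fixed $k$, a $k$-cutoff stable matching can be computed with $O(m|P|^k)$ checks (Theorem~\ref{thm:k}). For $k\ge2$ every deterministic algorithm needs $\Omega(|P|^k)$ checks, and cutoff optimality needs exponentially many (Theorem~\ref{thm:lower}).

Second, for polymatroid constraints we compute a cutoff optimal matching, at least as good as any given fair feasible matching, with $O(m+|P|^2)$ checks (Theorem~\ref{thm:poly}). This is a stronger guarantee than cutoff stability, and the bound is smaller than $O(|A||P|^2)$ by a factor of order $\min\{|A|,|P|\}$. It covers SIP with integer budgets. With budgets of $1/2$, finding any cutoff optimal matching is NP-hard (Theorem~\ref{thm:half}). Moreover, polymatroids are exactly the constraints that can be added to regional caps without making it hard to test cutoff optimality (Theorem~\ref{thm:dichotomy}).

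Finally, we settle the approximability of maximum size cutoff stable matching. Under polymatroid constraints the factor $2$ is attainable, and $2-\varepsilon$ is NP-hard even for REG with one binding cap (Theorem~\ref{thm:size}). For SIP with arbitrary budgets the factor $|P|$ is attainable and $|P|^{1-\varepsilon}$ is NP-hard (Proposition~\ref{prop:general}).

\subsection{Related Work}

\citet{Cho24} showed that cutoff stability is incompatible with strategyproofness even under one regional cap, so the same is true of our stronger notions. \citet{Wak26} extended the theorem of \citet{ABB} in another direction, obtaining less waste by permitting bounded envy. We keep exact fairness. When each constraint concerns a single institution, there is an applicant-optimal fair matching \citep{KK24}.

Cutoff optimality is a form of constrained efficiency. The closest earlier work is that of \citet{KuKu22}, who study stable matchings that are undominated across a family of quota distributions and find one in polynomial time by improvement cycles. \citet{ADV24} study the same objective when additional seats can be distributed. Improvement cycles are due to \citet{EE08}, and \citet{BIK25} extend them to path-independent choice correspondences. We therefore claim neither the objective, nor the use of cycles, nor tractability under regional quotas as new. The contribution of Theorem~\ref{thm:poly} is its bound on the number of checks, valid for an arbitrary polymatroid. Our rule for choosing cycles resembles that of \citet{STY18} for top trading cycles under M-convex constraints, and we reuse the tail of a search path as \citet{Irv85} does.

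\citet{IK24} showed that testing Pareto efficiency is easy under matroid constraints and hard in general. Theorem~\ref{thm:dichotomy} is a result in this spirit that applies to each individual non-polymatroid constraint. Theorems~\ref{thm:lower} and~\ref{thm:half} concern the task of finding any one solution, which for Pareto efficiency alone is solved by serial dictatorship.

For maximum size, \citet{ABB} obtained the lower bound $21/19$ from stable marriage with ties. That problem has a $3/2$-approximation \citep{McD09}, so their reduction cannot give the factor $2$. \citet{CKY25} proved hardness of $2-\varepsilon$ for marriage with arbitrary partial orders, assuming the Unique Games Conjecture. Related hardness results on choosing capacities appear in \citet{Bob22} and \citet{CC23}. Our reduction assumes only P${}\ne{}$NP and adapts the partition systems of \citet{Fei98}.

\section{Preliminaries}

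\subsection{Model}

There are $m$ mutually acceptable applicant--project pairs, and every applicant and every project strictly ranks its acceptable partners. A \textbf{matching} $M$ assigns each applicant $a$ at most one acceptable project $M(a)$. Being unmatched is worse than any acceptable project. The \textbf{load} of $M$ is the vector $w\in\Z^P$ that counts the applicants at each project. We write $e_p$ for a unit vector, $x(X)=\sum_{p\in X}x_p$ and $|x|=x(P)$.

A constraint is a set $F\subseteq\Z^P$, which also encodes the project capacities. It is \textbf{hereditary} if $0\in F$, and $0\le x\le y\in F$ implies $x\in F$. All constraints in this paper are hereditary. A matching is \textbf{feasible} if its load lies in $F$, and a \textbf{check} asks whether a given vector lies in $F$. Our algorithms intersect $F$ with the box in which each $x_p$ is at most the number of applicants acceptable to $p$. This affects no matching and ensures $|x|\le m$ on $F$.

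In REG, the projects have capacities and are partitioned into regions, each with a cap on its total load. In SIP, the projects have capacities, and each supervisor $s$ may divide a budget $g_s\ge0$ among a set $P_s$ of projects. Every matched applicant costs her project one unit. By the max-flow min-cut theorem, a load $w$ can be funded if and only if
\begin{equation}\label{eq:cut}
w(X)\le\sum_{s:\,P_s\cap X\ne\emptyset}g_s\qquad\text{for all }X\subseteq P,
\end{equation}
and a check is one maximum flow computation \citep{ABB}.

\subsection{Polymatroid constraints}

A constraint is a \textbf{polymatroid} if $F=\{x\in\Z^P: x(X)\le\rho(X)\text{ for all }X\subseteq P\}$ for an integer-valued, nondecreasing, submodular $\rho$ with $\rho(\emptyset)=0$. Its maximal vectors are called \textbf{bases}. A set $X$ is \textbf{tight} for $x\in F$ if $x(X)=\rho(X)$. We use the following standard facts \citep{HH02,Sch03}.
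\begin{itemize}
\item[(P1)] A finite hereditary $F$ is a polymatroid if and only if, for all $x,y\in F$ with $|x|<|y|$, there is $p$ with $x_p<y_p$ and $x+e_p\in F$.
\item[(P2)] All bases have the same sum. If $y,y'$ are bases and $y_p>y'_p$, then $y-e_p+e_q$ is a base for some $q$ with $y_q<y'_q$.
\item[(P3)] The tight sets for $x$ are closed under union and intersection, and $x+e_p\in F$ if and only if none of them contains $p$.
\end{itemize}
Products of polymatroids, and their intersections with integer boxes, are polymatroids. By \eqref{eq:cut}, SIP with integer budgets is thus a polymatroid, and so is its special case REG. Fractional budgets behave differently.

\begin{example}[Fractional budgets encode conflicts]\label{ex:conflict}
Suppose that every project has capacity one and exactly $h$ supervisors, and every budget is $1/h$. A used project exhausts the budgets of all its supervisors. Hence a matching is feasible if and only if no two used projects share a supervisor.
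\end{example}

\subsection{Fair matchings and claimants}

An applicant $a$ is a \textbf{claimant} of $p$ if $(a,p)$ is acceptable and $a$ prefers $p$ to $M(a)$. The highest ranked claimant of $p$, if there is one, is denoted by $b(p)$. A matching is \textbf{fair} if every project ranks all its assigned applicants above all its claimants.

A matching $M'$ \textbf{weakly dominates} $M$ if every applicant weakly prefers $M'$, and it \textbf{dominates} $M$ if in addition $M'\ne M$. The applicants whose assignments differ are the \textbf{movers}, and each is a \textbf{newcomer} at her project in $M'$. Along any sequence of dominations there are at most $m$ individual moves.

\begin{lemma}\label{lem:fair}
Let $M$ be fair.
\begin{enumerate}
\item[(i)] If $M'$ weakly dominates $M$, then $|M'|\ge|M|$, and every claimant of $p$ in $M'$ is a claimant of $p$ in $M$.
\item[(ii)] If the applicants $b(p)$, $p\in T$, exist and are distinct, then moving each $b(p)$ to $p$ gives a fair matching.
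\item[(iii)] If a fair $M'$ dominates $M$ and $p$ receives a newcomer, then $b(p)$ exists in $M$ and is a mover.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. For (ii), a claimant of $p$ after the moves was a claimant before. She is therefore ranked below the earlier members of $p$, and below $b(p)$ if $p\in T$. For (iii), the newcomer is a claimant of $p$ in $M$. Either she is $b(p)$, or $b(p)$ is ranked above her and so cannot be a claimant in $M'$. In both cases $b(p)$ has moved.
\end{proof}

\section{$k$-cutoff stability}

In our notation, a fair feasible matching is \textbf{cutoff stable} in the sense of \citet{ABB} if, for every project $p$ with a claimant, moving $b(p)$ to $p$ is infeasible.

\begin{definition}[$k$-cutoff stability and cutoff optimality]
A fair feasible matching is \emph{$k$-cutoff stable} if no fair feasible matching dominates it with at most $k$ movers. It is \emph{cutoff optimal} if no fair feasible matching dominates it.
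\end{definition}

By Lemma~\ref{lem:fair}(ii) and (iii), $1$-cutoff stability is cutoff stability. To see the role of cutoffs, let each project $p$ admit exactly the applicants it ranks above $b(p)$, or all acceptable applicants if it has no claimant. These are the lowest cutoffs that induce $M$. By Lemma~\ref{lem:fair}(i), every fair matching that dominates $M$ is induced by lower ones. So $M$ is cutoff optimal precisely when no group of projects can lower their cutoffs together and remain feasible.

\subsection{Algorithm for computing a $k$-cutoff stable matching}

\begin{theorem}\label{thm:k}
For every instance of HER, every $k\ge1$ and every fair feasible matching, a $k$-cutoff stable matching that weakly dominates it can be computed with at most $(m+1)(|P|+1)^k$ checks and as many runs of deferred acceptance.
\end{theorem}

The empty matching can always serve as the starting point.

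\begin{proof}
Let $M$ be the current matching. For $z\in\Z^P$, let $I_z$ be the ordinary college admissions instance with capacities $z$ and the given preferences, in which $(a,p)$ is acceptable if $a$ is a claimant of $p$ in $M$. Compute a stable matching $N_z$ of $I_z$ \citep{GS62}. Let $M_z$ arise from $M$ by reassigning the applicants matched in $N_z$ accordingly.

The matching $M_z$ is fair. Indeed, a claimant of $p$ in $M_z$ is a claimant in $M$, so she is ranked below those who stayed at $p$. She is ranked below the newcomers at $p$ because $N_z$ is stable.

In each round, the algorithm tries all $z$ with $|z|\le k$, of which there are at most $(|P|+1)^k$. If some $M_z\ne M$ is feasible, it replaces $M$ by $M_z$, and otherwise it stops. There are at most $m+1$ rounds.

Suppose that a fair feasible $M'$ dominates the output $M$ with at most $k$ movers. Let $z_p$ be the number of newcomers at $p$. The movers and their new projects form a matching $N'$ of $I_z$ that fills every seat. It is stable, since a blocking pair would violate the fairness of $M'$. All stable matchings of a college admissions instance match the same applicants and fill the same number of seats at each college \citep{GSo85}. Applying this to $N'$ and $N_z$ shows that $M_z$ has the same movers and the same load as $M'$. So $M_z\ne M$ is feasible, and the algorithm would not have stopped.
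\end{proof}

\subsection{A lower bound}\label{sec:lower}

The following construction is used twice. Let $D$ be a directed graph without loops, possibly with parallel arcs. Each node $v$ is an applicant and has a \emph{home} project that accepts only her. Each arc $(u,v)$ is a project that accepts $v$ and $u$, in this order. Applicant $v$ ranks the arcs leaving $v$ first, then her home, then the arcs entering $v$. Her home and the arcs entering $v$ form a region $R_v$ with cap one.

Let $M_0$ be the matching in which everyone is at home. An applicant is \emph{promoted} if she is matched to an arc leaving her. For a directed cycle $C$, let $M_C$ promote the nodes of $C$ along $C$ and leave the others at home.

\begin{lemma}\label{lem:cycle}
The matchings $M_0$ and $M_C$ are fair and respect the caps, and $M_C$ dominates $M_0$. In any fair matching that respects the caps, either the arcs of the promoted applicants contain a directed cycle, or nobody is promoted. In the latter case the matching is weakly dominated by $M_0$.
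\end{lemma}
\begin{proof}
In $M_0$ and $M_C$, each region holds one applicant and no used project has a claimant. Now suppose that $u$ is promoted to the arc $(u,v)$ in a fair matching. Then $v$ is not a claimant of this arc, so she is matched. She is not matched in $R_v$, which is full, so she is promoted. Repeating the argument gives a cycle. The remaining statements follow from the preferences.
\end{proof}

\begin{example}[The notions are distinct, even for REG]
Let $D$ be a directed cycle of length $k+1$. By Lemma~\ref{lem:cycle}, $M_0$ is $k$-cutoff stable but not $(k+1)$-cutoff stable. The algorithm of \citet{ABB} returns $M_0$ if it considers the homes first, although every applicant prefers $M_D$.
\end{example}

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $t\ge1$. Every deterministic algorithm that computes a $k$-cutoff stable matching for HER makes at least $t^k$ checks on some instance with $k$ applicants and $k(t+1)$ projects. In particular, $\Omega(|P|^k)$ checks are necessary for fixed $k$, and $2^{|P|/3}$ checks can be necessary for cutoff optimality.
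\end{theorem}
\begin{proof}
Obtain $D$ from a directed cycle of length $k$ by replacing each arc with $t$ parallel arcs. It has $t^k$ directed cycles, each of length $k$. Let $F_0$ consist of the vectors that respect the caps and use at most $k-1$ arcs. For a cycle $C$, let $F_C$ be $F_0$ together with the load of $M_C$. These constraints are hereditary.

Suppose that the algorithm makes fewer than $t^k$ checks under $F_0$. Then for some $C$ it never checks the load of $M_C$, so it returns the same matching $M$ under $F_0$ and $F_C$. As $M$ is fair and uses at most $k-1$ arcs, Lemma~\ref{lem:cycle} shows that $M_C$ dominates it. There are only $k$ applicants, so $M$ is not $k$-cutoff stable under $F_C$. For the last claim take $t=2$.
\end{proof}

\section{Cutoff optimality}

\subsection{Algorithm for polymatroid constraints}

Let $F$ be a polymatroid and number the projects $1,\dots,|P|$. The algorithm maintains a fair matching $M$ with load $w$, a base $y\ge w$ of reserved seats, and a set $Q$ of projects that may still receive newcomers.

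By (P3), each project $p$ lies in a smallest set $C(p)$ that is tight for $y$. If $y_q>0$, then
\begin{equation}\label{eq:exchange}
y-e_q+e_p\in F\iff q\in C(p),
\end{equation}
since this vector violates an inequality exactly when some tight set contains $p$ but not $q$. The \textbf{owner} $o(q)$ of a project $q$ is the least $p\in Q$ with $q\in C(p)$, or $\infty$ if there is none. Thus a seat released at $q$ may be handed to its owner.

Deleting $p$ from $Q$ increases the owners equal to $p$ and changes no others. The key fact is that handing over a seat has a similarly limited effect.

\begin{lemma}\label{lem:owner}
Let $y_q>0$ and $o(q)=p<\infty$. Then $y'=y-e_q+e_p$ is a base. Replacing $y$ by $y'$ decreases no owner and changes no owner other than those equal to $p$.
\end{lemma}
\begin{proof}
By \eqref{eq:exchange} and (P2), $y'$ is a base. Let $U_j=\{r:o(r)\le j\}$, with $U_0=\emptyset$. This is the union of the sets $C(i)$ over $i\in Q$ with $i\le j$, so it is the smallest $y$-tight set containing $Q\cap\{1,\dots,j\}$. Define $U'_j$ in the same way for $y'$.

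We have $p,q\in U_p$ and $q\notin U_{p-1}$. Also $p\notin U_{p-1}$, since otherwise $q\in C(p)\subseteq U_{p-1}$. So each $U_j$ contains both or neither of $p$ and $q$, and is therefore $y'$-tight. Hence $U'_j\subseteq U_j$ for all $j$, which says that no owner decreases.

Let $j\ne p$. The set $X=U'_j\cup U_{j-1}$ is $y'$-tight and satisfies $U_{j-1}\subseteq X\subseteq U_j$. It contains neither of $p,q$ if $j<p$ and both if $j>p$, so it is also $y$-tight. It contains $Q\cap\{1,\dots,j\}$, and so $X=U_j$. Thus $U_j\setminus U_{j-1}\subseteq U'_j$, and the projects with owner $j$ keep their owner.
\end{proof}

Put $\nxt(p)=o(M(b(p)))$ if $b(p)$ exists and is matched, and $\nxt(p)=\infty$ otherwise. The first loop of Algorithm~\ref{alg} hands out vacant seats. The second follows $\nxt$ until it reaches a cycle or a dead end. The symbols $w$, $b$, $o$ and $\nxt$ always refer to the current state.

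\begin{algorithm}[ht]
\begin{algorithmic}[1]
\REQUIRE a polymatroid $F$ and a fair feasible matching $M$
\ENSURE a cutoff optimal matching that weakly dominates $M$
\STATE Extend $w$ greedily to a base $y$. Set $Q\leftarrow P$ and let $L$ be an empty list.
\WHILE{some $q$ has $y_q>w_q$ and $p=o(q)<\infty$}
\IF{$p$ has no claimant}
\STATE Delete $p$ from $Q$.
\ELSE
\STATE Set $y\leftarrow y-e_q+e_p$ and move $b(p)$ to $p$.
\ENDIF
\ENDWHILE
\WHILE{$Q\ne\emptyset$}
\STATE If $L$ is empty, append any project of $Q$. Let $p$ be the last element of $L$.
\IF{$\nxt(p)=\infty$}
\STATE Delete $p$ from $Q$ and from $L$.
\ELSIF{$\nxt(p)\notin L$}
\STATE Append $\nxt(p)$ to $L$.
\ELSE
\STATE Let $T$ be the final segment of $L$ that starts at $\nxt(p)$.
\STATE Simultaneously move $b(r)$ to $r$ for all $r\in T$.
\STATE Add the resulting change of $w$ to $y$, and remove $T$ from $L$.
\ENDIF
\ENDWHILE
\RETURN $M$
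\end{algorithmic}
\caption{Computing a cutoff optimal matching under a polymatroid constraint.}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:poly}
Under a polymatroid constraint, Algorithm~\ref{alg} returns a cutoff optimal matching that weakly dominates its input. It runs in polynomial time and makes $O(m+|P|^2)$ checks.
\end{theorem}
\begin{proof}
Let $U=\{q:o(q)<\infty\}$. This set is tight for $y$ and contains $Q$. We prove three invariants.
\begin{itemize}
\item[(a)] $M$ is fair, $y$ is a base, $w\le y$, and owners never decrease.
\item[(b)] During the second loop, $w$ and $y$ agree on $U$, and consecutive elements $r,r'$ of $L$ satisfy $\nxt(r)=r'$.
\item[(c)] In every fair feasible matching that dominates $M$, all newcomers go to projects in $Q$.
\end{itemize}

\emph{Invariants (a) and (b).} The first loop preserves (a) by Lemmas~\ref{lem:fair}(ii) and~\ref{lem:owner}, and its stopping condition gives (b). In the second loop, appending preserves both. So does deleting the last element $p$ of $L$, because $U$ can only shrink and only owners equal to $p$ change.

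Consider a cycle step with $T=(p_1,\dots,p_\ell)$, and put $q_i=M(b(p_i))$. Then $o(q_i)=p_{i+1}$, with indices modulo $\ell$. These owners are distinct, so the $q_i$ are distinct, and so are the applicants $b(p_i)$. By Lemma~\ref{lem:fair}(ii) the new matching is fair.

Perform the exchanges $y\leftarrow y-e_{q_i}+e_{p_{i+1}}$ one after another. Lemma~\ref{lem:owner} applies each time, because the earlier exchanges have neither changed the owner of $q_i$ nor decreased $y_{q_i}>0$. The exchanges add up to the change of $w$. Hence the new $y$ is a base, $y-w$ is unchanged, no owner decreases, and only owners in $T$ change.

Finally, let $r,r'$ be consecutive elements that remain in $L$. The project of $b(r)$ has owner $r'\notin T$, so $b(r)$ has not moved. By Lemma~\ref{lem:fair}(i) she is still the top claimant of $r$, and her project still has owner $r'$.

\emph{Invariant (c).} It holds at the start. It survives an improvement of $M$, since a newcomer relative to the improved matching is also one relative to the old matching. A project without claimants receives no newcomers, so the deletions in the first loop are safe.

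In the second loop, suppose that a fair feasible $M'$ dominates $M$ and gives $p$ a newcomer. All movers arrive in $Q\subseteq U$. By (b), $w(U)=y(U)=\rho(U)$, so $M'$ places no more applicants in $U$ than $M$ does. Therefore every mover was matched in $U$ under $M$. By Lemma~\ref{lem:fair}(iii), $b(p)$ is a mover, and so $\nxt(p)<\infty$. Thus the deletions in the second loop are safe too.

At termination $Q=\emptyset$, so (a) and (c) show that $M$ is cutoff optimal.

\emph{Number of checks.} The initial base takes at most $m+|P|$ checks. We only evaluate $o(q)$ when $y_q>0$. To do so, we scan $Q$ in increasing order using \eqref{eq:exchange}, starting from the last value found for $o(q)$. Owners never decrease, so at most $|P|^2$ checks fail in the whole run. Each evaluation has at most one successful check, so it remains to count evaluations.

In the first loop, we permanently set aside each project found to have owner $\infty$. Every evaluation then leads to a move, a deletion, or a project being set aside, so there are at most $m+2|P|$ of them. An iteration of the second loop makes at most one evaluation, and it appends to $L$ or removes from $L$. Each removed element accounts for a deletion or a move. Hence at most $m+|P|$ elements are ever removed, and at most $m+2|P|$ are ever appended. This proves termination and the bound.
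\end{proof}

\begin{corollary}
For SIP with integer budgets, a cutoff optimal matching can be found with $O(m+|P|^2)$ maximum flow computations. For arbitrary budgets, the same bound suffices to find a fair matching that exceeds each budget by less than one unit and is not dominated by any fair feasible matching.
\end{corollary}
\begin{proof}
Round each budget up and apply Theorem~\ref{thm:poly}.
\end{proof}

\subsection{Hardness beyond polymatroids}

The rounding in the corollary cannot be avoided unless P${}={}$NP. We use the forbidden pairs construction of \citet{GMO76}.

\begin{theorem}\label{thm:half}
Computing a cutoff optimal matching is NP-hard for SIP, even if every project has capacity one and two supervisors, and every budget is $1/2$.
\end{theorem}
\begin{proof}
Take a 3-SAT formula with $n\ge2$ clauses. The graph $D$ has nodes $v_1,\dots,v_n$, indexed modulo $n$. For each occurrence of a literal in clause $i$, add a directed path from $v_i$ to $v_{i+1}$ with new inner nodes. The path has one arc reserved for each occurrence of the opposite literal, and one further arc. For any two opposite occurrences, declare the two arcs that they reserve for each other a \emph{forbidden pair}. These pairs are disjoint. A directed cycle selects one occurrence from every clause, so the formula is satisfiable if and only if some cycle contains no forbidden pair.

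Build the instance of Section~\ref{sec:lower} from $D$. Create one supervisor for each region $R_v$, one for each forbidden pair, and a private one for each project in no forbidden pair. All budgets are $1/2$. By Example~\ref{ex:conflict}, a matching is feasible if and only if it respects the caps and does not use both arcs of a forbidden pair.

Let $M$ be cutoff optimal. If somebody is promoted in $M$, then Lemma~\ref{lem:cycle} gives a cycle without forbidden pairs. If nobody is promoted, there is no such cycle $C$, since $M_C$ would be fair, feasible and dominate $M$. Thus $M$ reveals whether the formula is satisfiable.
\end{proof}

Next we show that Theorem~\ref{thm:poly} extends to no further type of constraint. Let $H$ be a fixed finite hereditary constraint. In an \emph{$H$-market} the projects are partitioned into blocks, each of which is a region with a cap or carries a copy of $H$. A vector is feasible if it is feasible on every block.

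\begin{theorem}\label{thm:dichotomy}
Deciding whether a given fair feasible matching of an $H$-market is cutoff optimal takes polynomial time if $H$ is a polymatroid, and is coNP-complete otherwise. In the latter case, it is therefore NP-hard to find a cutoff optimal matching that weakly dominates a given fair feasible one.
\end{theorem}
\begin{proof}
If $H$ is a polymatroid, we test whether Algorithm~\ref{alg} returns its input. Suppose that $H$ is not a polymatroid. A dominating matching is a certificate, so the problem is in coNP.

\emph{A local obstruction.} Choose $x,y\in H$ violating (P1) with $\sum_j\max\{x_j-y_j,0\}$ minimum. By heredity $x\not\le y$, so $x_r>y_r$ for some $r$. Put $v=x-e_r$. By minimality, $v+e_p\in H$ for some $p$ with $v_p<y_p$. By minimality again, $v+e_p+e_q\in H$ for some $q$ with $(v+e_p)_q<y_q$. Then $r\notin\{p,q\}$, $x_p<y_p$ and $x_q<y_q$. Since $x,y$ violate (P1), we obtain
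\begin{equation}\label{eq:obstruction}
v+e_r\in H,\qquad v+e_p+e_q\in H,\qquad v+e_r+e_p\notin H,\qquad v+e_r+e_q\notin H.
\end{equation}
Here $p=q$ is possible.

\emph{Gates.} A \emph{gate} is a copy of $H$ with $v_j$ \emph{fixed} applicants at each of its projects $j$. They accept only $j$, and $j$ ranks them first. Every other applicant accepts one \emph{home} and one or more \emph{targets}, and prefers her targets to her home. In the given matching $M_0$, the fixed applicants are in place and all others are at home. In a matching that dominates $M_0$, the fixed applicants stay and every mover goes to a target.

Each gate involves a parent and two children. By \eqref{eq:obstruction}, gates can be used in two ways.
\begin{itemize}
\item In an \emph{AND gate}, $r$ is the only target of the parent, and $p,q$ are the homes of the children. The parent can move if and only if both children move.
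\item In an \emph{OR gate}, $r$ is the home of the parent, and $p,q$ are the only targets of the respective children. If a child moves then the parent must move, and in that case both children can move.
\end{itemize}
An \emph{AND tree} or \emph{OR tree} is a full binary tree of applicants with a gate of that type for each inner node and her children.

\emph{The reduction.} Take a CNF formula with at least two variables. By adding clauses $\xi\vee\neg\xi$, we may assume that every literal occurs in at least two clauses. The instance has the following parts.
\begin{enumerate}
\item An AND tree with root $z$ and a leaf $c_i$ for each clause $i$.
\item For each literal $\lambda$ of clause $i$, a region with cap one and two projects: a target of $c_i$ and the home of an applicant $a_{i,\lambda}$.
\item For each literal $\lambda$, an OR tree with root $t_\lambda$ whose leaves are the applicants $a_{i,\lambda}$.
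\item For each variable $\xi$, a region with cap one and three projects: the only target of $t_\xi$, the only target of $t_{\neg\xi}$, and the home of an applicant $u_\xi$.
\item An OR tree whose leaves are the applicants $u_\xi$ and whose root is $z$.
\end{enumerate}
All other tree nodes are new applicants. Every non-fixed applicant has received one home and at least one target. A project accepts at most one non-fixed applicant, except for $p$ in a gate with $p=q$. So a matching with the fixed applicants in place is fair provided that, in each such gate, both or neither of the children are at $p$. In particular, $M_0$ is fair and feasible.

Suppose that a feasible matching dominates $M_0$. Starting from any mover and following parts 1 to 5 in order, we find that $z$ moves. Then every $c_i$ moves, so every clause contains a literal $\lambda$ for which $t_\lambda$ moves. By part 4, $t_\xi$ and $t_{\neg\xi}$ do not both move. Hence the formula is satisfiable.

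Conversely, take a satisfying assignment. Move all applicants in the two trees rooted at $z$ and in the trees of the true literals, sending each $c_i$ to the target of a true literal. Every gate then has load $v+e_r$ or $v+e_p+e_q$, every region holds at most one applicant, and the two children of a gate always act alike. This matching is fair and feasible, and it dominates $M_0$.
\end{proof}

The given matching is essential in Theorem~\ref{thm:dichotomy}. If any cutoff optimal matching will do, we can go beyond polymatroids. For $u\in\Z^P$, let $B(u)$ be the set of vectors of maximum sum in $\{x\in F:x\le u\}$.

\begin{proposition}\label{prop:beyond}
Suppose that every $B(u)$ is the set of bases of a polymatroid. Given a vector of maximum sum in $F$, a cutoff optimal matching can be computed in polynomial time.
\end{proposition}
\begin{proof}
We maintain a fair matching $M$ with load $w$, a vector $u$ that bounds the load of every matching weakly dominating $M$, and $y\in B(u)$ with $w\le y$. Initially $M$ is empty, $u_p$ is the number of applicants acceptable to $p$, and $y$ is the given vector.

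While $w_p<y_p$ for some $p$, we do the following. If $p$ has a claimant, move $b(p)$ to $p$. Otherwise $p$ can receive no newcomer, and we lower $u_p$ to $y_p-1$. We then replace $y$ by a feasible vector $y-e_p+e_q\le u$ if there is one, and by $y-e_p$ if not. By (P2) for the old $B(u)$, the first case occurs whenever the maximum sum has not dropped. So the new $y$ lies in the new $B(u)$.

After at most $2m$ steps we have $w=y$. By Lemma~\ref{lem:fair}(i), every feasible matching that weakly dominates $M$ now has its load in $B(u)$. It therefore suffices to run Algorithm~\ref{alg} from $M$ and the base $y$, for the polymatroid whose bases are $B(u)$. This only requires checks of vectors with sum $|y|$, and such a vector is in that polymatroid exactly when it is in $F$ and at most $u$.
\end{proof}

For example, let $H$ have the maximal vectors $e_p+e_q$ and $e_r$ on three projects. It satisfies the hypothesis of Proposition~\ref{prop:beyond}, which is preserved by products. In these $H$-markets it is thus easy to find a cutoff optimal matching and hard to recognize one.

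\section{Maximum size cutoff stable matchings}

Every fair feasible matching is weakly dominated by a cutoff optimal one. By Lemma~\ref{lem:fair}(i), the maximum size is therefore the same for fair feasible, cutoff stable and cutoff optimal matchings. The hardness results below apply to all three.

\begin{theorem}\label{thm:size}
Under a polymatroid constraint, every cutoff stable matching is at least half as large as any feasible matching. For every $\varepsilon>0$, it is NP-hard to approximate the maximum size of a cutoff stable matching within a factor of $2-\varepsilon$. This holds even for REG with unit capacities, a single binding regional cap, and a common preference order on each side.
\end{theorem}

The first statement is the usual argument for maximal matchings. For the second we use \textsc{Label Cover}. An instance is a bipartite graph $(V_1,V_2,E)$ that is regular on each side, with a map $\pi_{uv}:\Sigma\to\Gamma$ for each edge $uv$. A labelling $\ell$ assigns labels in $\Sigma$ to $V_1$ and labels in $\Gamma$ to $V_2$. It satisfies $uv$ if $\pi_{uv}(\ell(u))=\ell(v)$. For every $\eta>0$ there are finite sets $\Sigma,\Gamma$ for which it is NP-hard to distinguish \emph{yes-instances}, where some labelling satisfies all edges, from \emph{no-instances}, where every labelling satisfies at most an $\eta$ fraction \citep{ALMSS98,Raz98,Fei98}.

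Fix an integer $K\ge2$. Choose an integer $\Lambda$ with $(1-1/K)^\Lambda<1/(2K)$, and choose $\eta<1/(4K\Lambda)$. Define
\[
\Omega=V_2\times\{1,\dots,K\}^\Gamma,\qquad
Z(u,\sigma)=\{(v,x)\in\Omega: uv\in E,\ x(\pi_{uv}(\sigma))=1\}
\]
for $u\in V_1$ and $\sigma\in\Sigma$. We say that $u$ \emph{avoids} $W\subseteq\Omega$ if $Z(u,\sigma)\cap W=\emptyset$ for some $\sigma$.

\begin{lemma}\label{lem:avoid}
In a yes-instance, some $W$ with $|W|=(1-1/K)|\Omega|$ is avoided by all of $V_1$. In a no-instance, every $W$ with $|W|\ge|\Omega|/K$ is avoided by at most a $1-1/(4K)$ fraction of $V_1$.
\end{lemma}
\begin{proof}
If $\ell$ satisfies all edges, then $W=\{(v,x):x(\ell(v))\ne1\}$ is disjoint from every $Z(u,\ell(u))$.

Now let $|W|\ge|\Omega|/K$. Call $v\in V_2$ \emph{heavy} if $W_v=\{x:(v,x)\in W\}$ has density at least $1/(2K)$ in $\{1,\dots,K\}^\Gamma$. By averaging, at least a $1/(2K)$ fraction of $V_2$ is heavy. Let $J_v=\{j\in\Gamma:x(j)\ne1\text{ for all }x\in W_v\}$. The density of $W_v$ is at most $(1-1/K)^{|J_v|}$, so $|J_v|<\Lambda$ for heavy $v$.

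Suppose that more than a $1-1/(4K)$ fraction of $V_1$ avoids $W$. By regularity, more than a $1/(4K)$ fraction of the edges join an avoiding $u$ to a heavy $v$. Give each avoiding $u$ a label $\sigma_u$ with $Z(u,\sigma_u)\cap W=\emptyset$. Then $\pi_{uv}(\sigma_u)\in J_v$ for every edge $uv$. Give each heavy $v$ with $J_v\ne\emptyset$ a uniformly random label from $J_v$, and label the other vertices arbitrarily. The expected fraction of satisfied edges exceeds $1/(4K\Lambda)>\eta$, so this is not a no-instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
\emph{The guarantee.} Let $M$ be cutoff stable with load $w$, and let $X$ be the union of the tight sets for $w$. If $p\notin X$ then $w+e_p\in F$, so $p$ has no claimant. Hence the applicants unmatched in $M$ accept only projects in $X$. A feasible matching covers at most $\rho(X)=w(X)\le|M|$ of them, and at most $|M|$ other applicants.

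\emph{The construction.} Choose an integer $t$ with $(1-1/(4K))^t\le1/K$, and let $N=|\Omega||V_1|^t$. Note that $K$ divides $|\Omega|$. There are $2N$ applicants:
\begin{itemize}
\item $|V_1|^t$ \emph{blockers} of type $\omega$ for each $\omega\in\Omega$, and
\item $|\Omega|$ \emph{entrants} of type $(u_1,\dots,u_t)$ for each tuple in $V_1^t$.
\end{itemize}
All projects have capacity one. Each blocker $a$ has two private projects $p_a^+$ and $p_a^-$. For each entrant $f$ of type $(u_1,\dots,u_t)$ and each $\sigma\in\Sigma^t$, there is a project $p_{f,\sigma}$. It is acceptable to $f$ and to the blockers whose types lie in $\bigcup_iZ(u_i,\sigma_i)$.

The projects share an order that puts blockers above entrants. The applicants share an order that puts the projects $p_a^+$ first, the projects $p_{f,\sigma}$ next, and the projects $p_a^-$ last. All projects $p_a^+$ and $p_{f,\sigma}$ form one region with cap $N+N/K$. The projects $p_a^-$ form a second region, whose cap $N$ never binds. For fixed $K$ the construction has polynomial size.

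\emph{Yes-instances.} Take $W$ from Lemma~\ref{lem:avoid}. Match each blocker $a$ to $p_a^-$ if her type is in $W$, and to $p_a^+$ otherwise. Match each entrant $f$ to a project $p_{f,\sigma}$ for which every $Z(u_i,\sigma_i)$ is disjoint from $W$. The first region holds $N/K+N$ applicants. Every blocker who accepts a used project $p_{f,\sigma}$ has her first choice, so the matching is fair. Its size is $2N$.

\emph{No-instances.} Let $M$ be fair and feasible, and let $Y$ be the set of blockers matched in the second region. If $|Y|\le N/K$, then $|M|\le N+2N/K$ by the cap of the first region.

Otherwise the set $W$ of types occurring in $Y$ has more than $|\Omega|/K$ elements. Suppose that an entrant $f$ of type $(u_1,\dots,u_t)$ is matched to $p_{f,\sigma}$. No blocker in $Y$ accepts this project, since she would be a claimant ranked above $f$. Hence every $u_i$ avoids $W$. By Lemma~\ref{lem:avoid}, at most $(1-1/(4K))^tN\le N/K$ entrants are matched, and so $|M|\le N+N/K$.

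It is thus NP-hard to distinguish maximum size $2N$ from maximum size at most $(1+2/K)N$. The theorem follows by taking $K$ large.
\end{proof}

With fractional budgets, no constant factor is possible unless P${}={}$NP.

\begin{proposition}\label{prop:general}
The maximum size of a cutoff stable matching can be approximated within a factor of $|P|$ for HER. For every $\varepsilon>0$, approximating it within $|P|^{1-\varepsilon}$ is NP-hard for SIP.
\end{proposition}
\begin{proof}
Find a project $p$ and the largest $\ell$, over all projects, with $\ell e_p\in F$. Every feasible matching has size at most $\ell|P|$. Matching $p$ to its $\ell$ best applicants is fair, and Theorem~\ref{thm:k} improves this to a cutoff stable matching.

For hardness, take a graph with $n$ vertices. Each vertex is a project of capacity one with a private applicant, and each edge supervises its two ends. Add private supervisors until every project has $n$ supervisors, and set all budgets to $1/n$. Every matching is fair, and by Example~\ref{ex:conflict} the feasible matchings correspond to the independent sets. Approximating maximum independent set within $n^{1-\varepsilon}$ is NP-hard \citep{Zuc07}.
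\end{proof}

\section{Conclusion}

Under any hereditary constraint, cutoff stability can be strengthened to exclude improvements by any fixed number of applicants, and an exponent growing with that number is unavoidable. Under a polymatroid constraint, one fast algorithm excludes all fair improvements and attains the best possible approximation factor for size. In the summer internship problem, both guarantees depend on the budgets being integers.

Two questions remain open. The bounds of Theorems~\ref{thm:k} and~\ref{thm:lower} differ by a factor of order $m$. Also, Theorem~\ref{thm:dichotomy} classifies the constraints for which a given matching can be tested or optimally improved, but we have no complete classification for finding an arbitrary cutoff optimal matching. Proposition~\ref{prop:beyond} shows that the tractable class for that task is strictly larger than the polymatroids.

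\end{document}
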